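\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mathp}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}

\title{An elementary spectral analysis of the\\ truncated Hilbert transform with overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Hilbert transform as an operator $H_T$ from $\LL^2(a_2,a_4)$ to $\LL^2(a_1,a_3)$, where $a_1<a_2<a_3<a_4$. Al-Aifari and Katsevich showed that $H_T$ has a singular value decomposition, that its singular values accumulate at $0$ and $1$, and that its singular functions are the eigenfunctions of a two-interval Sturm-Liouville operator.

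We give a short proof of these results. A three-term identity shows that $H_T^*H_T-(H_T^*H_T)^2$ is compact. This yields the singular value decomposition, with $0$ and $1$ as the only accumulation points, without any differential equation. The singular functions are then identified by diagonalizing the Sturm-Liouville operator on finite-dimensional spaces.
\end{abstract}

\section{Introduction}\label{intro}

In computerized tomography an object is recovered from its integrals along lines. If the object is wider than the field of view, some of these integrals are missing. Differentiated back-projection \cite{gg,noo} turns the remaining data into values of the Hilbert transform of the object along chords. On each chord one must then find a function supported on one interval from its Hilbert transform on another. When the field of view contains just one end of the chord, the two intervals overlap and neither contains the other \cite{defrise}. This is the configuration treated here.

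Let
\[
(Hf)(x)=\frac1\pi\,\text{p.v.}\int_\R\frac{f(y)}{y-x}\,dy .
\]
Recall that $H$ is unitary on $\LL^2(\R)$, that $H^*=-H$, and that $H\phi$ is smooth with $(H\phi)'=H\phi'$ for $\phi\in C_c^\infty(\R)$. We write $\mathp_U$ for multiplication by the indicator function $\chi_U$, and we extend functions on $U$ by zero.

\begin{definition}
For real numbers $a_1<a_2<a_3<a_4$ put $I=(a_1,a_3)$ and $J=(a_2,a_4)$. The truncated Hilbert transform \textit{with overlap} is
\[
H_T:=\mathp_IH\mathp_J:\ \LL^2(J)\to\LL^2(I).
\]
\end{definition}

The spectral type of a truncated Hilbert transform depends on the position of the two intervals. The spectrum is continuous if they coincide \cite{koppelman}. For separated and for nested intervals, Katsevich \cite{kat1,kat2} obtained the singular value decomposition (SVD) from a commuting differential operator. Unions of intervals with disjoint interiors are treated in \cite{bkt} by Riemann-Hilbert methods.

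The case with overlap was settled by Al-Aifari and Katsevich \cite{ak}. Their main result is that $H_T^*H_T$ has discrete spectrum accumulating at $0$ and $1$, and that the SVD of $H_T$ is given by the eigenfunctions of a self-adjoint Sturm-Liouville (S-L) operator $L_S$ with simple discrete spectrum. Their proof starts from $L_S$, which has a singular point inside $J$. It uses the theory of two-interval extensions, Fuchs-Frobenius expansions, an analysis of the Green's function at the singular points, and local estimates for principal value integrals. The asymptotics of the singular values were later found in \cite{adk} from WKB and Bessel approximations. They show in particular that there is no third accumulation point.

In this paper we prove the full result of \cite{ak}, together with the absence of a third accumulation point (Theorems \ref{thm:spec} and \ref{thm:svd}), using none of the tools just listed. The theorems are known, and our contribution is the proof. It runs in the opposite direction: the SVD is obtained first, from the unitarity of $H$. The equations of the SVD then give the regularity of the singular functions, and the commutation with the differential operator has to be computed on test functions only.

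Several ingredients come from earlier work. The differential expression and its commutation with the Hilbert kernel are due to Katsevich \cite{kat1,kat2}. The domain of $L_S$ and the logarithmic form of the singular functions are from \cite{ak}. Studying $A-A^2$ to show that the eigenvalues of $A$ cluster at $0$ and $1$ is familiar from time and frequency limiting \cite{lw}. Lemma \ref{lem:key} is an instance of the locality of singular integral operators with piecewise continuous coefficients, which underlies the symbol calculus of Gohberg and Krupnik \cite{gk}; we prove it directly. Section \ref{do} is an explicit form of the regularization of singular S-L problems \cite{nz,zettl}. No result of these works is assumed.

We need three standard properties of $H$. The uniqueness statement in (b) is well known in tomography, see \cite{cour,ak}.

\begin{lemma}[Basic properties of the Hilbert transform]\label{propH}
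\leavevmode
\begin{enumerate}
\item[(a)] If $U,V\subset\R$ are measurable sets at positive distance and one of them is bounded, then $\mathp_UH\mathp_V$ is compact.
\item[(b)] If $f\in\LL^2(\R)$ vanishes on an open interval $U$, then $Hf$ is real analytic on $U$. If moreover $f$ is supported in a compact interval disjoint from $U$ and $Hf=0$ on $U$, then $f=0$.
\item[(c)] If $f\in\LL^2(\R)$ has compact support and $p\in C^\infty(\R)$, then
\begin{equation}\label{commutator}
H(pf)(x)-p(x)(Hf)(x)=\frac1\pi\int D_p(x,y)f(y)\,dy,\qquad D_p(x,y):=\frac{p(y)-p(x)}{y-x},
\end{equation}
and the right-hand side is a smooth function of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The kernel $1/(y-x)$ is square integrable on $U\times V$.

(b) The function $F(z)=\frac1\pi\int f(y)(y-z)^{-1}dy$ is holomorphic off the support of $f$ and equals $Hf$ on $U$. Under the additional assumptions, $F$ vanishes on the complement of the compact interval in $\C$, which is connected. Expanding at infinity gives $\int y^kf(y)\,dy=0$ for all $k\ge0$, so $f=0$.

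(c) The identity follows from the definition of $H$, and $D_p(x,y)=\int_0^1p'(x+t(y-x))\,dt$ is smooth on $\R^2$.
\end{proof}

In Section \ref{spec} we find the SVD of $H_T$ and the accumulation points of the singular values. In Section \ref{do} we define $L_S$ and describe its spectrum. In Section \ref{section:svd} we show that its eigenfunctions are singular functions of $H_T$.

\section{The spectrum of $H_T^*H_T$}\label{spec}

Besides $H_T$ we consider the part of the Hilbert transform that is not measured,
\[
H_C:=\mathp_{I^c}H\mathp_J,\qquad I^c=\R\setminus I .
\]
Since $H$ is unitary,
\begin{equation}\label{pyth}
H_T^*H_T+H_C^*H_C=\Id\quad\text{on }\LL^2(J).
\end{equation}
Neither $H_T$ nor $H_C$ is compact, but we have the following.

\begin{lemma}\label{lem:key}
The operator $H_TH_C^*=\mathp_IH\mathp_JH^*\mathp_{I^c}$ is compact.
\end{lemma}

\begin{proof}
Choose $a_2<b<c<a_3$. Cut $I$ at $b$ and $J$ at $c$:
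\[
I_1=(a_1,b),\quad I_2=(b,a_3),\qquad J_1=(a_2,c),\quad J_2=(c,a_4).
\]
Because $\mathp_{I_2}HH^*\mathp_{I^c}=\mathp_{I_2}\mathp_{I^c}=0$, we may replace $\mathp_J$ by $-\mathp_{J^c}$ in the term that starts with $\mathp_{I_2}$. Hence
\[
H_TH_C^*=\mathp_{I_1}H\big(\mathp_{J_1}H^*\mathp_{I^c}\big)
+\big(\mathp_{I_1}H\mathp_{J_2}\big)H^*\mathp_{I^c}
-\big(\mathp_{I_2}H\mathp_{J^c}\big)H^*\mathp_{I^c}.
\]
In each pair of parentheses the two sets are at positive distance and the first is bounded. Lemma \ref{propH}(a) completes the proof.
\end{proof}

\begin{theorem}\label{thm:spec}
There are orthonormal bases $\{f_n\}$ of $\LL^2(J)$ and $\{g_n\}$ of $\LL^2(I)$ and numbers $0<\sigma_n<1$ such that
\begin{equation}\label{svd}
H_Tf_n=\sigma_ng_n,\qquad H_T^*g_n=\sigma_nf_n .
\end{equation}
The accumulation points of the sequence $(\sigma_n)$ are exactly $0$ and $1$. Thus the spectrum of $H_T^*H_T$ consists of isolated eigenvalues $\sigma_n^2$ of finite multiplicity and of the points $0$ and $1$, which are not eigenvalues.
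\end{theorem}

\begin{proof}
By Lemma \ref{propH}(b), the operators $H_T$, $H_T^*$ and $H_C$ are injective. Put $A=H_T^*H_T$. By \eqref{pyth} and Lemma \ref{lem:key}, the self-adjoint operator
\[
A(\Id-A)=H_T^*\,(H_TH_C^*)\,H_C
\]
is compact. It is injective because $A$ and $\Id-A=H_C^*H_C$ are. So $\LL^2(J)$ is the orthogonal sum of its eigenspaces, which are finite-dimensional and invariant under $A$. Diagonalizing $A$ on each of them, we get an orthonormal basis $\{f_n\}$ with
\[
Af_n=\sigma_n^2f_n,\qquad 0<\sigma_n<1,\qquad \sigma_n^2(1-\sigma_n^2)\to0 .
\]
In particular, $(\sigma_n)$ can accumulate only at $0$ and $1$. The functions $g_n=H_Tf_n/\sigma_n$ are orthonormal and satisfy \eqref{svd}. They are complete because $H_T^*$ is injective.

Let $U$ be a nondegenerate closed subinterval of $(a_3,a_4)$. By Lemma \ref{propH}(a), $H_T$ is compact on the infinite-dimensional space $\LL^2(U)$. It is therefore not bounded below, that is, $\inf\sigma_n=0$. The same argument for $H_C$, with $U\subset(a_2,a_3)$, gives $\inf(1-\sigma_n^2)=0$. Neither infimum is attained, so $0$ and $1$ are both accumulation points.
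\end{proof}

It follows that $H_T$ has norm $1$ and is not compact. Its range is dense but not closed, so its inversion is ill-posed.

\section{A differential operator and its spectrum}\label{do}

In this section we introduce the S-L operator of \cite{ak} and invert its leading part by integrating twice. Let
\[
P(x)=\prod_{j=1}^4(x-a_j),\qquad s=\frac14\sum_{j=1}^4a_j,\qquad q(x)=2(x-s)^2,\qquad
v(x)=\sum_{j=1}^4\frac{\ln|x-a_j|}{P'(a_j)},
\]
and put $L\psi:=(P\psi')'+q\psi$. The function $v$ is locally square integrable, and the partial fraction expansion of $1/P$ gives $Pv'=1$.

\begin{definition}\label{def:LS}
Let $D(L_S)$ be the set of $\psi\in\LL^2(J)$ such that $\psi$ and $P\psi'$ are locally absolutely continuous on $J\setminus\{a_3\}$, $L\psi\in\LL^2(J)$, and
\begin{align}
&P\psi'\to0\ \text{ at } a_2^+ \text{ and } a_4^-, \label{bc}\\
&P\psi'\ \text{ and }\ \psi-vP\psi'\ \text{ extend continuously across } a_3. \label{tc}
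\end{align}
The operator $L_S$ is $L$ on this domain. The operator $\tilde L_S$ in $\LL^2(I)$ is defined likewise, with $a_1,a_2,a_3$ in the roles of $a_2,a_3,a_4$ and with the same $P$, $q$ and $v$.
\end{definition}

These are the operators of \cite{ak}. There, \eqref{bc} and \eqref{tc} are written with the Lagrange forms $[\psi,1]=-P\psi'$ and $[\psi,v]=\psi-vP\psi'$.

The reflection $x\mapsto-x$ changes the sign of $H$. It therefore turns $H_T^*=-\mathp_JH\mathp_I$ into the operator $H_T$ of the points $-a_4<-a_3<-a_2<-a_1$, and it interchanges $L_S$ and $\tilde L_S$. Every statement below thus has a \textit{mirror image}, with $(J,L_S,H_T)$ and $(I,\tilde L_S,H_T^*)$ exchanged, which needs no separate proof.

\begin{proposition}\label{prop:LS}
The operator $L_S$ is self-adjoint with compact resolvent, and its eigenvalues are simple.
\end{proposition}

\begin{proof}
Let $M=\{h\in\LL^2(J):\int_Jh=0\}$. For $\psi\in D(L_S)$ put $h=(P\psi')'\in\LL^2(J)$. Since $Pv'=1$, we have $(\psi-vP\psi')'=-vh\in\LL^1(J)$. So \eqref{bc} and \eqref{tc} say that $h\in M$ and that, for a constant $c$,
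\[
(P\psi')(x)=\int_{a_2}^xh,\qquad (\psi-vP\psi')(x)=c-\int_{a_2}^xvh
\]
on both sides of $a_3$. Hence
\begin{equation}\label{volterra}
\psi(x)=c+\int_{a_2}^x\big(v(x)-v(y)\big)h(y)\,dy .
\end{equation}
Conversely, differentiation shows that for any $c\in\C$ and $h\in M$, formula \eqref{volterra} defines $\psi\in D(L_S)$ with $(P\psi')'=h$.

Let $G$ be the integral operator on $\LL^2(J)$ with the real, symmetric, square integrable kernel
\[
G(x,y)=\tfrac12\operatorname{sgn}(x-y)\big(v(x)-v(y)\big),
\]
and let $K:M\to M$ be $G$ followed by the orthogonal projection onto $M$. Then $K$ is compact and self-adjoint. For $h\in M$, the integral in \eqref{volterra} equals $(Gh)(x)-\frac12\int_Jvh$, so it differs from $Kh$ by a constant. Thus
\[
D(L_S)=\{c+Kh:\ c\in\C,\ h\in M\},\qquad (L_S-q)(c+Kh)=h .
\]
In other words, $K$ is injective and $L_S-q=0\oplus K^{-1}$ on $\LL^2(J)=\C\oplus M$. This operator is self-adjoint with compact resolvent. Adding the bounded real function $q$ preserves both properties.

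If $L_S\psi=\lambda\psi$, then \eqref{volterra} holds with $h=(\lambda-q)\psi$. Suppose that $c=0$. Put $w=1+|v|\in\LL^2(J)$ and $m(x)=\int_{a_2}^xw|\psi|$. Then \eqref{volterra} gives $|\psi|\le Cwm$ for a constant $C$, so $m'\le Cw^2m$. Since $m(a_2)=0$, Gronwall's inequality yields $\psi=0$. The linear functional $\psi\mapsto c$ is therefore injective on each eigenspace.
\end{proof}

We will use the following criterion. Smoothness up to an endpoint means that the function extends smoothly beyond it.

\begin{lemma}\label{lem:log}
Let $\psi$ be smooth on $[a_2,a_3)\cup(a_3,a_4]$. Suppose that $\psi=\alpha+\beta v$ near $a_3$, where $\alpha$ and $\beta$ are smooth in a two-sided neighborhood of $a_3$. Then $\psi\in D(L_S)$. In particular, $D(L_S)$ contains all smooth functions on $[a_2,a_4]$.
\end{lemma}

\begin{proof}
Condition \eqref{bc} holds because $P(a_2)=P(a_4)=0$. Near $a_3$,
\[
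P\psi'=\beta+P\alpha'+Pv\beta',\qquad \psi-vP\psi'=\alpha-Pv\alpha'-Pv^2\beta' .
\]
These functions tend to $\beta(a_3)$ and $\alpha(a_3)$ from both sides, which is \eqref{tc}. Moreover, $\psi$ and $(P\psi')'$ are $\mathcal O(1+|v|)$ near $a_3$, hence square integrable.
\end{proof}

\section{Singular value decomposition of $H_T$}\label{section:svd}

Our aim now is to show that $L_S$ maps each eigenspace of $H_T^*H_T$ into itself. The first step is to check that it is defined there.

\begin{lemma}\label{lem:reg}
Let $f\in\LL^2(J)$, $g\in\LL^2(I)$ and $0<\sigma<1$ satisfy $H_Tf=\sigma g$ and $H_T^*g=\sigma f$. Then $f\in D(L_S)$ and $g\in D(\tilde L_S)$.
\end{lemma}

\begin{proof}
The second equation and \eqref{pyth} give two expressions for $f$ on $J$:
\[
\sigma f=-Hg,\qquad (1-\sigma^2)f=-H(H_Cf).
\]
Here $g$ vanishes on $(a_3,\infty)$ and $H_Cf$ vanishes on $(a_1,a_3)$. By Lemma \ref{propH}(b), the first expression shows that $f$ is smooth on $(a_3,a_4]$, and the second that it is smooth on $[a_2,a_3)$.

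By the mirror image of this argument, $g$ is smooth on $(a_2,a_3]$. So $g=p\chi_I+g_0$, where $p\in C^\infty(\R)$ and $g_0\in\LL^2(\R)$ vanishes near $a_3$. By Lemma \ref{propH}(b) and (c), $Hg-pH\chi_I$ is smooth near $a_3$. Also,
\[
\pi(H\chi_I)(x)=\ln|x-a_3|-\ln|x-a_1|
\]
differs from $P'(a_3)v(x)$ by a function that is smooth near $a_3$. Hence $f=-Hg/\sigma$ has the form required in Lemma \ref{lem:log}, and $f\in D(L_S)$. The claim for $g$ is the mirror image.
\end{proof}

\begin{proposition}\label{prop:comm}
If $f\in D(L_S)$ and $H_Tf\in D(\tilde L_S)$, then $H_TL_Sf=\tilde L_SH_Tf$.
\end{proposition}

\begin{proof}
Let $\phi\in C_c^\infty(I)$. We apply \eqref{commutator} to $P\phi'$ and to $q\phi$ and integrate by parts once:
\[
\pi(HL\phi-LH\phi)(x)=\frac{d}{dx}\int D_P\,\phi'\,dy+\int D_q\,\phi\,dy
=\int\big(D_q-\partial_x\partial_yD_P\big)\phi\,dy .
\]
After a translation we may assume $s=0$. Then $q=2x^2$ and $P$ has no cubic term, so $D_P$ is $x^3+x^2y+xy^2+y^3$ plus an affine function. Thus $\partial_x\partial_yD_P=2x+2y=D_q$, and $HL\phi=LH\phi$.

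Both $\phi$ and $H\phi$ are smooth. By Lemma \ref{lem:log} and its mirror image, $H_T^*\phi\in D(L_S)$ and $\phi\in D(\tilde L_S)$, and we have just shown that $L_SH_T^*\phi=H_T^*\tilde L_S\phi$. Since $L_S$ and $\tilde L_S$ are symmetric,
\[
\langle H_TL_Sf,\phi\rangle=\langle f,L_SH_T^*\phi\rangle=\langle f,H_T^*\tilde L_S\phi\rangle=\langle\tilde L_SH_Tf,\phi\rangle .
\]
The functions $\phi$ are dense in $\LL^2(I)$, so the claim follows.
\end{proof}

We can now identify the singular functions.

\begin{theorem}\label{thm:svd}
The operators $L_S$ and $\tilde L_S$ are self-adjoint and have the same simple discrete spectrum $\{\lambda_n\}$. Let $\{f_n\}$ be an orthonormal basis of $\LL^2(J)$ with $L_Sf_n=\lambda_nf_n$, and put
\[
\sigma_n=\|H_Tf_n\|,\qquad g_n=H_Tf_n/\sigma_n .
\]
Then $\tilde L_Sg_n=\lambda_ng_n$, and $\{\sigma_n;f_n,g_n\}$ is an SVD of $H_T$ with all the properties in Theorem \ref{thm:spec}. Moreover, $H_T$ maps $D(L_S)$ into $D(\tilde L_S)$, and $H_TL_S=\tilde L_SH_T$ on $D(L_S)$.
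\end{theorem}

\begin{proof}
Let $E$ be the eigenspace of $H_T^*H_T$ for an eigenvalue $\sigma^2$, and let $f\in E$. By Lemma \ref{lem:reg}, applied with $g=H_Tf/\sigma$, we have $f\in D(L_S)$ and $H_Tf\in D(\tilde L_S)$. Proposition \ref{prop:comm} and its mirror image give
\[
H_T^*H_TL_Sf=H_T^*\tilde L_SH_Tf=L_SH_T^*H_Tf=\sigma^2L_Sf .
\]
So $L_S$ is a symmetric operator on the finite-dimensional space $E$. Diagonalizing it on every $E$, we can choose the basis in Theorem \ref{thm:spec} so that $L_Sf_n=\lambda_nf_n$. Proposition \ref{prop:comm} then gives $\tilde L_Sg_n=\lambda_ng_n$.

By Proposition \ref{prop:LS} and its mirror image, both operators are self-adjoint with simple discrete spectrum. Since $\{f_n\}$ and $\{g_n\}$ are complete, both spectra equal $\{\lambda_n\}$. By simplicity, any other orthonormal eigenbasis of $L_S$ differs from $\{f_n\}$ only by order and by unimodular factors, and these do not affect \eqref{svd}.

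Finally, if $f=\sum c_nf_n\in D(L_S)$, then $\sum\lambda_n^2|c_n|^2<\infty$. As $\sigma_n<1$, the function $H_Tf=\sum\sigma_nc_ng_n$ lies in $D(\tilde L_S)$, and Proposition \ref{prop:comm} applies.
\end{proof}

\end{document}
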